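\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boT}{\mathcal{T}}

\title{Hyperbolic 3-manifolds whose gluing equations have no solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $g\ge 6$, we construct infinitely many compact hyperbolic 3-manifolds with connected totally geodesic boundary of genus $g$, none of whose ideal triangulations admits a solution of Thurston's gluing equations, over any non-zero commutative ring. Whatever is glued to such a manifold, its boundary is not detected by $\SL$-representations, in any characteristic.
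\end{abstract}

Thurston's gluing equations can be written for any ideal triangulation of a compact oriented 3-manifold, regardless of the genus of its boundary, and F.~Luo studied them over arbitrary commutative rings \cite{luo}. For a closed or cusped hyperbolic manifold, the holonomy gives a complex solution on every triangulation with essential edges, see \cite{lty,st}. This leaves the case of totally geodesic boundary. There the holonomy gives nothing, because a solution requires the boundary group to fix a point of $\PP$. Solutions nevertheless exist in many examples: on the triangulations with a single edge studied in \cite{fmp}, every choice of shapes is one. It is natural to ask whether every hyperbolic manifold with geodesic boundary has some triangulation with a solution. To our knowledge this question has not been answered.

Behind it lies a question on representations. The non-triviality of the $A$-polynomial \cite{bz,dg} comes from representations of a knot group in which the boundary group fixes a point of $\PP$ that the whole group does not fix. Do such representations always exist for an incompressible boundary of higher genus? They are also what Culler--Shalen theory \cite{cs} needs in order to detect a separating surface. Undetected surfaces have been known since the work of Motegi \cite{mot}. Garden and Tillmann \cite{gt} found a closed hyperbolic Haken manifold in which no surface is detected in any characteristic, and Garden, Martin and Tillmann \cite{gmt} gave infinite families of undetected tori. In these results the whole ambient manifold is prescribed.

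We answer both questions in the negative, with an obstruction that lives on one side of the surface only.

\begin{theorem}
For every $g\ge 6$ there are infinitely many compact oriented hyperbolic 3-manifolds $N$, with connected totally geodesic boundary $F$ of genus $g$, that have the following properties.
\begin{enumerate}
\item For every field $k$ and every $\rho:\pi_1N\to\PGL(k)$, a point of $\PP(k)$ fixed by $\rho(\pi_1F)$ is fixed by $\rho(\pi_1N)$.
\item No ideal triangulation of $N$ has a solution of the gluing equations in a non-zero commutative ring.
\item If $M=N\cup_FN'$ is any compact connected oriented 3-manifold, then $F$ is not detected by any representation of $\pi_1M$ in $\SL$ over a discretely valued field.
\item For any such $M$ and any root of unity $\zeta$ of order $2r$ with $r$ odd, the skein module $S_\zeta(M)$ is spanned by links meeting $F$ in a bounded number of points.
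\end{enumerate}
\end{theorem}

Doubling $N$ gives closed hyperbolic manifolds containing a totally geodesic surface, of any genus $g\ge6$, which is detected neither by an ideal point in any characteristic nor by a non-integral representation. The last assertion says that the filtration of the skein module by the intersection number with $F$ is stationary. This kind of filtration was used by March\'e \cite{mar} for the annulus in a torus knot complement, where all the graded pieces are non-zero.

We do not decide whether such manifolds exist for $2\le g\le5$. The theorem also says nothing about the other surfaces of $M$. In particular it does not settle whether the skein module of a Haken manifold can be finitely generated over $\Z[A^{\pm1}]$, a question answered for Seifert manifolds in \cite{dks}.

The proof rests on a triangulation in which the equation of one edge reads $z''=1$. This is the familiar obstruction coming from an edge of valence one, and normal surfaces with few quadrilaterals play a similar role in \cite{luo2}. Here it is produced by an edge of large valence, so that the manifold is hyperbolic. A failure on one triangulation usually proves nothing, as representations may escape by collapsing an edge. We arrange that any collapse is total.

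Section 1 recalls the link between shapes and representations, and Section 2 constructs the triangulations. The first three assertions are proved in Section 3 and the last one in Section 4.

\section{Settings}

All manifolds are compact, connected and oriented. An ideal triangulation of $N$ is a gluing of oriented tetrahedra, by orientation-reversing simplicial maps between faces, which gives $N$ once small open neighborhoods of the vertices are removed. Its vertices correspond to the components of $\partial N$. The valence of an edge is the number of edges of tetrahedra identified to it. We number the vertices of each tetrahedron $0,1,2,3$, compatibly with the orientation.

A shape of a tetrahedron in a commutative ring is a triple $(z,z',z'')$ such that
$$z'(1-z)=z''(1-z')=z(1-z'')=1 .$$
We attach $z$ to the edges $01,23$, then $z'$ to $02,13$, and $z''$ to $03,12$. In a field, none of the three numbers equals $0$ or $1$, and $zz'z''=-1$. The gluing equation of an edge of the triangulation says that the product of the numbers attached to it is $1$.

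Let $k$ be a field. Four distinct points $p_0,\dots,p_3$ of $\PP(k)$ determine a shape: if $p_0=\infty$ and $p_1=0$, then $z=p_3/p_2$. Two such quadruples have the same shape exactly when they differ by an element of $\PGL(k)$, and this element is unique. Lift the triangulation to the universal cover of $N$. Given $\rho:\pi_1N\to\PGL(k)$, a \emph{labeling} is a $\rho$-equivariant map to $\PP(k)$ from a $\pi_1N$-invariant set of lifted vertices. The next lemma is standard, see \cite{st,luo}.

\begin{lemma}\label{dev}
\begin{enumerate}
\item Suppose that each lifted tetrahedron around a lift of an edge $e$ has four distinct labels. Then the resulting shapes satisfy the equation of $e$.
\item A solution in $k$ of all the gluing equations gives a representation $\rho$ and a labeling of all the lifted vertices, in which the two ends of each edge have distinct labels.
\end{enumerate}
\end{lemma}

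\begin{proof}
Send the ends of the lift of $e$ to $\infty$ and $0$. The other vertices around it have labels $q_1,\dots,q_d\in k^*$ in cyclic order, and the numbers attached to $e$ are the ratios $q_{i+1}/q_i$. Their product is $1$.

Conversely, given a solution, label one lifted tetrahedron according to its shape and continue across the faces. By the same computation, going around an edge brings back the same labels. The dual 2-complex of the lifted triangulation is simply connected, so every lifted tetrahedron receives well-defined labels. They agree at a common vertex because its link is connected. A deck transformation $\gamma$ carries this system of labels to another one with the same shapes, and the two differ by a unique element $\rho(\gamma)\in\PGL(k)$.
\end{proof}

We will use the following result of Costantino, Frigerio, Martelli and Petronio \cite{cfmp}: \emph{if a manifold has an ideal triangulation in which all edges have valence at least $6$, then it is hyperbolic}. This means that, after removing the boundary tori, it has a complete hyperbolic metric of finite volume with totally geodesic boundary.

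\section{A triangulation with three edges}

Fix $m\ge0$ and take $8+m$ tetrahedra
$$T,\quad U_1,U_2,U_3,\quad V_1,V_2,\quad C_1,C_2,\quad X_1,\dots,X_m .$$
The notation $U_1(012)\to U_2(032)$ means that we glue these two faces by sending $0,1,2$ to $0,3,2$ in this order. We first perform the following gluings:
$$
\begin{array}{lll}
U_1(012)\to U_2(032) & V_1(012)\to V_2(032) & C_1(012)\to C_2(032)\\
U_1(023)\to U_2(013) & V_1(023)\to V_2(013) & C_1(023)\to C_2(013)\\
U_3(012)\to U_1(013) & T(013)\to V_1(310)   & C_2(012)\to C_1(013)\\
U_2(012)\to U_3(032) & V_2(012)\to T(320)   & V_1(123)\to C_1(132)\\
T(012)\to U_3(013)   & T(123)\to U_1(132)   & V_2(123)\to C_2(213)
\end{array}
$$
together with $X_i(012)\to X_i(123)$ for each $i$. Each of these maps extends to an odd permutation of $\{0,1,2,3\}$, so it reverses the orientation.

The faces still free are $U_2(123)$, $U_3(123)$ and the $X_i(013)$, $X_i(023)$. The edges of $X_i$ form three chains,
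$$01\sim12\sim23,\qquad 13\sim02,\qquad 03,$$
each of which leads from a side of $X_i(013)$ to a side of $X_i(023)$. We glue $U_2(123)$ to $X_1(013)$, each $X_i(023)$ to $X_{i+1}(013)$, and finally $X_m(023)$ to $U_3(123)$, by orientation-reversing maps. If $m=0$, we glue $U_2(123)$ directly to $U_3(123)$.

Following the chains gives a bijection $f$ from the sides of $U_2(123)$ to those of $U_3(123)$. There are three choices for the last gluing, which differ by rotations. We choose it so that
\begin{equation}\label{choice}
f(12)\neq 23 .
\end{equation}
Call $\boT_m$ the resulting triangulation and $P_m$ the corresponding manifold. Since all gluings reverse the orientation, no edge is identified to itself backwards, and $P_m$ is indeed an oriented manifold.

\begin{lemma}\label{edges}
The triangulation $\boT_m$ has exactly three edges $a,b,c$, of valences $19+6m$, $23$ and $6$. They appear as follows:
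$$
\begin{array}{c|c|c|c}
 & a & b & c\\ \hline
T & 03,\,12,\,13,\,23 & 01,\,02 & \\
U_i & 12,\,13,\,23 & 01,\,02,\,03 & \\
V_i & 01,\,02,\,03 & 12,\,13,\,23 & \\
C_i & & 12,\,13,\,23 & 01,\,02,\,03\\
X_i & \text{all} & &
\end{array}
$$
\end{lemma}

\begin{proof}
Write $U_1^{01}$ for the edge $01$ of $U_1$, and so on. We follow the identifications from face to face. The edge $c$ is the cycle
$$C_1^{01}\sim C_2^{03}\sim C_1^{03}\sim C_2^{02}\sim C_1^{02}\sim C_2^{01}\sim C_1^{01}.$$
The edge $b$ is the cycle
\begin{align*}
T^{01}&\sim U_3^{01}\sim U_1^{01}\sim U_2^{03}\sim U_1^{03}\sim U_3^{02}\sim U_2^{02}\sim U_1^{02}\sim U_2^{01}\sim U_3^{03}\\
&\sim T^{02}\sim V_2^{12}\sim C_2^{12}\sim C_1^{13}\sim V_1^{12}\sim V_2^{23}\sim C_2^{13}\sim C_1^{23}\\
&\sim V_1^{23}\sim V_2^{13}\sim C_2^{23}\sim C_1^{12}\sim V_1^{13}\sim T^{01}.
\end{align*}
Apart from those of the $X_i$, the remaining edges form three chains:
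\begin{align*}
U_3^{13}&\sim T^{12}\sim U_1^{13}\sim U_3^{12},\\
U_2^{23}&\sim U_1^{12}\sim T^{13}\sim V_1^{01}\sim V_2^{03}\sim V_1^{03}\sim T^{03}\\
&\sim V_2^{02}\sim V_1^{02}\sim V_2^{01}\sim T^{23}\sim U_1^{23}\sim U_2^{13},\\
U_2^{12}&\sim U_3^{23}.
\end{align*}
Their ends are joined according to $f$, by paths which contain all the edges of the $X_i$. By \eqref{choice}, $U_2^{12}$ is joined to an end of the first chain and $U_3^{23}$ to an end of the second. The other ends of the first two chains are then joined to each other. We get a single cycle, which is $a$.
\end{proof}

\begin{lemma}\label{hyp}
The manifold $P_m$ is hyperbolic. Its boundary consists of a torus and a surface $F$ of genus $6+m$.
\end{lemma}

\begin{proof}
The vertices $0$ of $C_1$ and $C_2$ are identified only with each other. Their link has two triangles and one vertex, so it is a torus.

Every other vertex is an end of $a$ or of $b$. The three sides of $T(123)$ are equal to $a$, so the two ends of $a$ coincide. The same holds for $b$, because of $V_1(123)$. As $a$ and $b$ meet in $T$, there is only one other vertex. Let $F$ be its link.

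The triangulation induced on $\partial P_m$ has $6$ vertices, $6(8+m)$ edges and $4(8+m)$ triangles. Hence $\chi(F)=-10-2m$. Hyperbolicity follows from \cite{cfmp} and the valences in Lemma \ref{edges}.
\end{proof}

\section{Representations reducible on the boundary}

\subsection{Fixed points on the projective line}

\begin{proposition}\label{main}
Let $k$ be a field and $\rho:\pi_1P_m\to\PGL(k)$ a representation. If $\rho(\pi_1F)$ fixes $p\in\PP(k)$, then $\rho(\pi_1P_m)$ fixes $p$.
\end{proposition}

\begin{proof}
Let $v$ be the lifted vertex whose stabilizer is the image of $\pi_1F$. The formula $\lambda(\gamma v)=\rho(\gamma)p$ defines a labeling of the lifted vertices lying over $F$. We must show that $\lambda$ is constant.

Say that $a$ (or $b$) is collapsed if the two ends of one of its lifts have the same label. By equivariance this then holds for all its lifts. The face $T(013)$ has sides $a,a,b$, so if $a$ is collapsed then so is $b$. The face $T(012)$ has sides $b,b,a$, which gives the converse.

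Suppose that neither is collapsed. The tetrahedra incident to $a$ are $T$ and the $U_i$, $V_i$, $X_i$. All their edges are equal to $a$ or $b$, so their lifts have four distinct labels. By Lemma \ref{dev}, their shapes satisfy the equation of $a$. We compute this equation from Lemma \ref{edges}.
\begin{itemize}
\item In each of the five tetrahedra $U_1,U_2,U_3,V_1,V_2$, the edge $a$ occupies exactly one edge in each opposite pair. Each of them contributes $-1$.
\item Each $X_i$ contributes $(-1)^2=1$.
\item If $(z,z',z'')$ is the shape of $T$, then $T$ contributes $zz'(z'')^2=-z''$.
\end{itemize}
The equation is therefore $(-1)^5(-z'')=1$, that is $z''=1$. This is impossible in any field.

Hence $a$ and $b$ are both collapsed, and it remains to see that their lifts form a connected graph. The lifted 1-skeleton is connected. A path in it may pass through a vertex $w$ lying over the torus, by two lifts of $c$. The link of $w$ is connected, and the faces opposite to $w$ have all their sides over $b$. So these two edges can be replaced by a path of lifts of $b$. It follows that $\lambda$ is constant.
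\end{proof}

We can now define the manifolds of the theorem. Put $m=g-6$, and let $N$ be the Dehn filling of $P_m$ along a slope $s$ of its boundary torus.

The double of $N$ along $F$ is a Dehn filling of the double of $P_m$, which is a hyperbolic manifold with two cusps. By Thurston's Dehn filling theorem \cite{thu}, it is hyperbolic for all but finitely many $s$, and the lengths of the core geodesics tend to $0$ as $s$ leaves every finite set. For these slopes $N$ is irreducible, boundary-irreducible, atoroidal and acylindrical, hence hyperbolic with totally geodesic boundary. Since the systoles of the doubles tend to $0$, infinitely many homeomorphism types occur.

The map $\pi_1P_m\to\pi_1N$ is onto and is compatible with the maps from $\pi_1F$. So Proposition \ref{main} gives the first assertion of the theorem.

Suppose now that some ideal triangulation of $N$ has a solution in a non-zero commutative ring. Reducing modulo a maximal ideal, we get a solution in a field $k$. Lemma \ref{dev} provides a representation $\rho$ and a non-constant labeling $\lambda$. As $\partial N$ is connected, the lifted vertices form a single orbit $\pi_1N\cdot v$, where $v$ has stabilizer $\pi_1F$. The point $\lambda(v)$ is fixed by $\rho(\pi_1F)$, hence by $\rho(\pi_1N)$. So $\lambda$ is constant, a contradiction. This proves the second assertion.

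\subsection{Fixed points on trees}

Let $K$ be a field with a discrete valuation and residue field $k$. The group $\SL(K)$ acts without inversions on its Bruhat--Tits tree. The neighbors of a vertex form a copy of $\PP(k)$, on which the stabilizer of that vertex acts through $\PGL(k)$, see \cite{ser}.

Let $M=N\cup_FN'$. We say that $\rho:\pi_1M\to\SL(K)$ \emph{detects} $F$ if $\rho(\pi_1N)$ and $\rho(\pi_1N')$ each fix a vertex while $\rho(\pi_1M)$ fixes none. This condition holds whenever the construction of \cite{cs}, applied to an ideal point or to a non-integral representation, produces $F$ or parallel copies of $F$.

\begin{lemma}\label{tree}
Let $\rho:\pi_1N\to\SL(K)$ be a representation whose image fixes a vertex. Then $\rho(\pi_1N)$ and $\rho(\pi_1F)$ fix the same vertices.
\end{lemma}

\begin{proof}
Let $v_0$ be fixed by $\pi_1N$ and let $w$ be fixed by $\pi_1F$. The geodesic $v_0,v_1,\dots,v_n=w$ is fixed pointwise by $\pi_1F$. Suppose that $v_i$ is fixed by $\pi_1N$, with $i<n$. Then $\pi_1N$ acts on the neighbors of $v_i$ through $\PGL(k)$, and $\pi_1F$ fixes the neighbor $v_{i+1}$. By the first assertion of the theorem, $\pi_1N$ fixes $v_{i+1}$. By induction it fixes $w$.
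\end{proof}

Suppose that $\rho(\pi_1N)$ and $\rho(\pi_1N')$ each fix a vertex. A vertex fixed by $\pi_1N'$ is fixed by $\pi_1F$, hence by $\pi_1N$. These two groups generate $\pi_1M$, so $\rho$ does not detect $F$. This is the third assertion.

\section{The filtration by the intersection number}

For $\zeta\in\C^*$, let $S_\zeta(M)$ be the Kauffman bracket skein module of $M=N\cup_FN'$ over $\C$ at $A=\zeta$. As in \cite{mar}, we filter it by
$$\boF_j=\mathrm{span}\{L : L\text{ meets }F\text{ transversally in at most }2j\text{ points}\}.$$
We use two known facts.

First, $\boS=S_{-1}(M)$ is a finitely generated commutative algebra. Its quotient by the nilradical is the coordinate ring of the $\SL(\C)$-character variety, and a knot corresponds to minus its trace function \cite{bul,ps}. The subspace $\boS_0=\boF_0$ of $\boS$ is a finitely generated subalgebra, being the image of $S_{-1}(N)\otimes S_{-1}(N')$.

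Second, let $\zeta$ have order $2r$ with $r$ odd. Then $S_\zeta(M)$ is an $\boS$-module, where a link acts by disjoint union after each of its components is threaded by the Chebyshev polynomial $T_r$ \cite{bw,le}. This module is finitely generated. Indeed this holds for a thickened planar surface by \cite{af}, and $M$ is obtained from one by attaching handles of index $2$ and $3$.

\begin{proposition}\label{finite}
The algebra $\boS$ is a finitely generated $\boS_0$-module.
\end{proposition}

This implies the last assertion of the theorem. Indeed, $S_\zeta(M)$ is then generated over $\boS_0$ by finitely many links, which all lie in some $\boF_j$. A threaded link disjoint from $F$ adds no intersection point, so $S_\zeta(M)=\boF_j$.

\begin{proof}
It suffices to show that each trace function $t_\gamma$, for $\gamma\in\pi_1M$, is integral over $\boS_0$. We may check this modulo each minimal prime of $\boS$, because a suitable power of the product of the monic equations so obtained vanishes in $\boS$.

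Fix a minimal prime. Let $E$ be the function field of the corresponding component of the character variety, and let $B$ be the image of $\boS_0$ in $E$. Suppose that $t_\gamma$ is not integral over $B$. Then $1/t_\gamma$ is not a unit of the Noetherian domain $B[1/t_\gamma]$. Hence there is a discrete valuation of $E$ which is non-negative on $B$ and negative on $t_\gamma$.

The generic character of the component is the character of a representation $\rho:\pi_1M\to\SL(K)$, for some finite extension $K$ of $E$. Extend the valuation to $K$. All elements of $\rho(\pi_1N)$ and $\rho(\pi_1N')$ have their trace in the valuation ring, so each of them fixes a vertex of the tree. Both groups are finitely generated, hence each of them fixes a vertex \cite[I.6.5]{ser}.

By the third assertion of the theorem, $\rho(\pi_1M)$ fixes a vertex. Therefore $t_\gamma$ has non-negative valuation, which is a contradiction.
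\end{proof}

\begin{thebibliography}{99}
\bibitem{af} N. Abdiel and C. Frohman, \emph{The localized skein algebra is Frobenius}, Algebr. Geom. Topol. 17 (2017).
\bibitem{bw} F. Bonahon and H. Wong, \emph{Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations}, Invent. Math. 204 (2016).
\bibitem{bz} S. Boyer and X. Zhang, \emph{Every nontrivial knot in $S^3$ has nontrivial $A$-polynomial}, Proc. Amer. Math. Soc. 133 (2005).
\bibitem{bul} D. Bullock, \emph{Rings of $\SL(\C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. 72 (1997).
\bibitem{cfmp} F. Costantino, R. Frigerio, B. Martelli and C. Petronio, \emph{Triangulations of 3-manifolds, hyperbolic relative handlebodies, and Dehn filling}, Comment. Math. Helv. 82 (2007).
\bibitem{cs} M. Culler and P. Shalen, \emph{Varieties of group representations and splittings of 3-manifolds}, Ann. of Math. 117 (1983).
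\bibitem{dks} R. Detcherry, E. Kalfagianni and A. Sikora, \emph{Skein modules and character varieties of Seifert manifolds}, preprint (2024).
\bibitem{dg} N. Dunfield and S. Garoufalidis, \emph{Non-triviality of the $A$-polynomial for knots in $S^3$}, Algebr. Geom. Topol. 4 (2004).
\bibitem{fmp} R. Frigerio, B. Martelli and C. Petronio, \emph{Complexity and Heegaard genus of an infinite class of compact 3-manifolds}, Pacific J. Math. 210 (2003).
\bibitem{gmt} G. Garden, B. Martin and S. Tillmann, \emph{Essential tori in 3-manifolds not detected in any characteristic}, preprint (2024).
\bibitem{gt} G. Garden and S. Tillmann, \emph{An invitation to Culler--Shalen theory in arbitrary characteristic}, preprint (2024).
\bibitem{le} T. T. Q. L\^e, \emph{On Kauffman bracket skein modules at roots of unity}, Algebr. Geom. Topol. 15 (2015).
\bibitem{luo} F. Luo, \emph{Solving Thurston's equation in a commutative ring}, preprint (2012).
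\bibitem{luo2} F. Luo, \emph{Volume optimization, normal surfaces, and Thurston's equation on triangulated 3-manifolds}, J. Differential Geom. 93 (2013).
\bibitem{lty} F. Luo, S. Tillmann and T. Yang, \emph{Thurston's spinning construction and solutions to the hyperbolic gluing equations for closed hyperbolic 3-manifolds}, Proc. Amer. Math. Soc. 141 (2013).
\bibitem{mar} J. March\'e, \emph{The skein module of torus knots complements}, arXiv:1001.2436.
\bibitem{mot} K. Motegi, \emph{Haken manifolds and representations of their fundamental groups in $\mathrm{SL}(2,\C)$}, Topology Appl. 29 (1988).
\bibitem{ps} J. Przytycki and A. Sikora, \emph{On skein algebras and $\SL(\C)$-character varieties}, Topology 39 (2000).
\bibitem{st} H. Segerman and S. Tillmann, \emph{Pseudo-developing maps for ideal triangulations I: essential edges and generalised hyperbolic gluing equations}, Contemp. Math. 560 (2011).
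\bibitem{ser} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem{thu} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.
\end{thebibliography}

\end{document}
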